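\documentclass[reprint,amsmath,amssymb,aps]{revtex4}
\usepackage{bm}
\begin{document}

\title{Absorption Process and Weak Cosmic Censorship Conjecture Beyond Perturbation Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study whether a nearly extremal black hole can be overspun or overcharged while it absorbs a body of finite size. Earlier work on this process treats the slices of the body as test particles, and the gedanken experiments that include backreaction are expansions in the size of the body. We work with the full Einstein equation, with no symmetry and no expansion in the absorbed mass. We assume the null energy condition, and that the geometry stays close to a stationary family whose parameters are allowed to be superextremal. For the Kerr--Newman family, suppose the null expansions agree with the stationary ones up to an error $\eta(t)$ within a distance $3\sqrt\eta$ of the horizon, or of $r=M$ when there is no horizon. We prove that $M^2-a^2-Q^2>-\eta$ at all times, so the geometry cannot settle to a superextremal state. The order $\sqrt\eta$ of the distance is optimal. We then treat a general black hole, in any dimension and with any number of charges. If the extremal black holes are protected at first order, slow absorption can overshoot extremality only by an amount proportional to the absorption rate, and this order is also optimal. The second result uses no information about the interior, no second law, and none of the three assumptions previously needed.
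\end{abstract}

\maketitle

\section{Introduction}\label{section1}

The Weak Cosmic Censorship Conjecture (WCCC) states that the singularities formed in gravitational collapse cannot be seen from far away \cite{Penrose}. A standard test is to try to push a black hole past its extremal limit. Wald showed that test particles cannot do this to an extremal Kerr--Newman black hole \cite{Wald74}, and the same holds for test fields obeying the null energy condition \cite{NQV}. For nearly extremal black holes, test particles appear to succeed \cite{Hubeny,JS,CB}. Sorce and Wald showed that this violation disappears when all second order effects are included \cite{SW}.

There has been progress in two directions since then. Wu, Khodabakhshi and L\"u extended the second order result to general black holes \cite{WKL}, and Lu, Wu and L\"u extended it to every order \cite{LWL}. They impose the second law on the process. They also need the derivative $W$ of the entropy with respect to the temperature to be positive at extremality. Furugori, Yoshida and Yoshimura instead showed that infalling matter creates a trapped surface, which a superextremal final state cannot contain \cite{FYY}. They work to second order, and they take the final metric to be exactly stationary near that surface. All of these results are series in the size of the body, and they give no bound on the remainder for a body of finite size. Nonlinear results are known in spherical symmetry \cite{Dafermos}.

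Jiang proposed a different approach \cite{Jiang}. A real body enters slice by slice, and each slice meets a black hole already changed by the previous ones. For identical test slices on an equatorial orbit, Jiang found that absorption by a nearly extremal Kerr black hole stops before extremality. Jiang also argued that a general nearly extremal black hole is safe whenever the extremal one is, under three assumptions: every slice moves the black hole toward extremality, the body is much larger than the distance from the horizon to the peak of the potential, and the body carries only one kind of charge.

Here we treat the absorption process in the full nonlinear theory. We describe it as a spacetime that stays close to a family of stationary solutions with time dependent parameters. The parameters may be superextremal, so the survival of the horizon is not presupposed. Self-force, radiation and finite size effects are contained in the exact metric. We prove two theorems.

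Theorem 1 excludes a superextremal final state exactly. Its constants do not depend on the initial distance from extremality, the duration or the absorbed mass, and it applies to gravitational waves as well as to matter. It needs control of a thin layer that extends slightly inside the horizon. Theorem 2 needs no control of the interior. It shows that first order protection of extremal black holes implies protection under slow absorption, up to an error proportional to the rate. This gives the implication proposed in \cite{Jiang} with backreaction and without the three assumptions, and it involves neither the second law nor $W$. Exact solutions show that the orders in both theorems are optimal. To our knowledge these are the first such bounds that use neither symmetry nor an expansion in the size of the body. The closeness to the stationary family is a hypothesis. It plays the role of the stability assumption in \cite{SW}, and we do not derive it from initial data.

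Section~\ref{section2} reviews the problem for the Kerr--Newman family and computes the null expansions. Section~\ref{section3} proves Theorem 1. Section~\ref{section4} proves Theorem 2 and extends Theorem 1 to general black holes. Section~\ref{section5} summarizes. We set $G=c=1$, write $x_+=\max(x,0)$, and take all fields to be smooth.

\section{Weak Cosmic Censorship Conjecture in Kerr--Newman Black Hole}\label{section2}

In ingoing coordinates, the Kerr--Newman metric with mass $M$, angular momentum $J=Ma$ and charge $Q$ is
\begin{eqnarray}
ds^2&=&-\frac{\Delta}{\Sigma}(dv-a\sin^2\vartheta\,d\phi)^2+2dr\,(dv-a\sin^2\vartheta\,d\phi)\nonumber\\
&&+\Sigma\,d\vartheta^2+\frac{\sin^2\vartheta}{\Sigma}\left[(r^2+a^2)d\phi-a\,dv\right]^2,
\end{eqnarray}
where $\Sigma=r^2+a^2\cos^2\vartheta$ and
\begin{equation}
\Delta=\rho^2-X,\qquad \rho=r-M,\qquad X=M^2-a^2-Q^2 .
\end{equation}
For $X\ge0$ the horizon is at $\rho=\sqrt X$. For $X<0$ there is no horizon. We call $\rho=0$ the \emph{throat} and $\rho=\sqrt{X_+}$ the \emph{capture surface}. In the experiments of \cite{Hubeny,JS}, the initial value of $X$ is of order $\epsilon^2M^2$ with $\epsilon\ll1$. A test particle with energy of order $\epsilon M$ crosses the horizon and makes $X$ negative.

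Test slices already show why the throat matters. The vector $(r^2+a^2)\partial_v+a\partial_\phi$ has squared norm $-\Delta\Sigma$, and it is future causal where $\Delta\ge0$. A particle with energy $E$, axial angular momentum $L$ and charge $e$ therefore satisfies
\begin{equation}
(r^2+a^2)E-aL-eQr\ge0 \label{capture}
\end{equation}
at every such point of its trajectory. On the other hand,
\begin{equation}
dX=\frac2M\left[(M^2+a^2)\,dM-a\,dJ-MQ\,dQ\right].
\end{equation}
The bracket is the left side of Eq.~(\ref{capture}) at $r=M$. So when $X\le0$, every infinitesimal slice that reaches the throat has $dX\ge0$, whatever its orbit and composition. Continuous absorption of test slices therefore never makes $X$ negative. The tendency of accretion to drive naked singularities back to extremality was noticed in \cite{deFelice,CG}.

To go beyond test slices we need the null expansions of the spheres of constant $v$ and $r$. We use $t=v-r$, which is a time function near the capture surface when $X$ is positive or slightly negative. Let $\ell$ and $n$ be the outgoing and ingoing future null normals of a sphere, with expansions $\theta$ and $\theta_n$. Throughout the paper we fix their scale by
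\begin{equation}
g(\ell,n)=-1,\qquad (\partial_t)^\perp=\ell+\psi n , \label{norm}
\end{equation}
where $\perp$ denotes the part normal to the surface. This also defines the function $\psi$.

The inverse metric has $\Sigma g^{vv}=a^2\sin^2\vartheta$, $\Sigma g^{vr}=r^2+a^2$ and $\Sigma g^{rr}=\Delta$. Inverting this block gives the metric on the normal plane,
\begin{equation}
\frac\Sigma\Pi\left[-\Delta\,dv^2+2(r^2+a^2)\,dv\,dr-a^2\sin^2\vartheta\,dr^2\right],
\end{equation}
where $\Pi=(r^2+a^2)^2-\Delta a^2\sin^2\vartheta$. Put $Z=r^2+a^2+\sqrt\Pi$. The $(v,r)$ components of the null normals are
\begin{equation}
\ell=\frac{(Z,\Delta)}{2\sqrt\Pi},\qquad n\propto-(a^2\sin^2\vartheta,Z).
\end{equation}
The area element is $\sqrt\Pi\,d\Omega$. The normals are axisymmetric and have no $\vartheta$ component, so the expansion along a normal $V$ is $V^r\partial_r\ln\sqrt\Pi$. Since $\partial_r\Pi>0$ for $r>0$, near the capture surface we have
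\begin{equation}
\theta=w\,(\rho^2-X),\qquad w=\frac{\partial_r\Pi}{4\Pi^{3/2}}>0,\qquad \theta_n<0 . \label{thetaKN}
\end{equation}
This holds for both signs of $X$. On the throat $\partial_r\Pi=4M(M^2+a^2)$, and so
\begin{equation}
\int\theta\,dA=-X\,M(M^2+a^2)\int\frac{d\Omega}{\Pi}. \label{YKN}
\end{equation}

\section{The Absorption Process in Kerr--Newman Black Hole}\label{section3}

Let $(\mathcal M,g)$ be a globally hyperbolic spacetime with $R_{ab}k^ak^b\ge0$ for all null $k$. Global hyperbolicity does not presuppose WCCC, because a Cauchy development is globally hyperbolic even if it ends at a naked singularity. Let $t$ and $\rho$ be continuous functions on $\mathcal M$, with $t$ strictly increasing along future causal curves. Let $X(t)$ and $\eta(t)>0$ be continuous on $[0,t_f]$, and define the layer
\begin{equation}
\mathcal L=\left\{0\le t\le t_f,\ \left|\rho-\sqrt{X_+(t)}\right|\le3\sqrt{\eta(t)}\right\}. \label{layer}
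\end{equation}
We say that the spacetime is an \emph{absorption process with error $\eta$} if the following hold.

(i) Near $\mathcal L$ there are smooth coordinates $(t,\rho,x)$, with $x$ in a closed surface $S$, which identify $\mathcal L$ with the product of $S$ and the plane region (\ref{layer}). The slices of constant $t$ are spacelike there.

(ii) The surfaces $S_{t,\rho}$ in $\mathcal L$ have $\theta_n<0$, and for some positive function $w$,
\begin{equation}
\left|\frac\theta w-\left(\rho^2-X(t)\right)\right|\le\eta(t). \label{close}
\end{equation}

To see what this means, let $p(t)=(M,\bm a,Q)$ range over a compact set of Kerr--Newman parameters. The set may contain extremal and slightly superextremal values, and the spin axis may move. Compare $g$ at time $t$ with the stationary metric $g_{p(t)}$. The expansions depend smoothly on the metric and its first derivatives. By Eq.~(\ref{thetaKN}), there are constants $C_0$ and $\eta_0$, depending only on the compact set, such that (ii) holds whenever $\eta\le\eta_0$ and the two metrics differ by at most $\eta/C_0$ in $C^1$ on the layer. Thus the matter counted in $p(t)$ must have passed through the layer, up to the error $\eta$. The exact superextremal solution obeys Eq.~(\ref{close}), so this condition does not by itself restrict the sign of $X$.

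\medskip
\noindent\textbf{Theorem 1.} \emph{In an absorption process with $X(0)>\eta(0)$,}
\begin{equation}
X(t)>-\eta(t)\qquad\text{\emph{for all }}t\in[0,t_f]. \label{main1}
\end{equation}
\emph{In particular, if $\eta\to0$ at a finite or infinite time and the parameters converge, the final state has $M^2\ge a^2+Q^2$.}
\medskip

The proof uses the persistence of trapped surfaces. This is the idea behind Israel's argument for the third law \cite{Israel}, and it is related to the criterion of \cite{FYY}. Persistence alone is not enough, because the trapped surfaces can be left deep in the interior \cite{KU}. The point of the proof is that the outermost part of their causal future cannot leave the layer. We start with a standard comparison argument \cite{HE,Galloway}.

\medskip
\noindent\textbf{Lemma.} \emph{Let $S_0$ be a closed trapped surface. Let $z\in J^+(S_0)\setminus S_0$ lie on a surface $S_{t,R}$ with $|R-\sqrt{X_+}|<3\sqrt\eta$. If $J^+(S_0)$ has no point at time $t$ with $\rho>R$, then $\theta(z)<0$.}
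\medskip

\noindent\emph{Proof.} The set $I^+(S_0)$ is open, so it contains no point of $S_{t,R}$. Hence a causal curve $\gamma$ from $S_0$ to $z$ is a null geodesic, orthogonal to both surfaces, with no focal point of $S_0$ before $z$ \cite{HE}. It arrives along $\ell$. Indeed, if it arrived along $n$, the future of a slightly earlier point of $\gamma$ would meet the slice in a small ball tangent to $S_{t,R}$ on the side $\rho>R$.

Let $\mathcal N$ be the null hypersurface obtained by following $\ell$ to the past from $S_{t,R}$. Let $\mathcal N_0$ be the null hypersurface generated by the normal geodesics from $S_0$ near $\gamma$. At a point $z'$ of $\gamma$ slightly before $z$, both are smooth and they are tangent. Since $\mathcal N_0\subset J^+(S_0)$ and $\mathcal N$ avoids $I^+(S_0)$, the hypersurface $\mathcal N_0$ lies on the future side of $\mathcal N$. In a spacelike slice through $z'$, the section of $\mathcal N_0$ therefore touches that of $\mathcal N$ from inside. This gives $\theta_{\mathcal N}\le\theta_{\mathcal N_0}$ at $z'$.

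By the Raychaudhuri equation, a negative expansion stays negative to the future. Applied to $\mathcal N_0$, this gives $\theta_{\mathcal N_0}(z')<0$. Applied next to $\mathcal N$, it gives $\theta(z)<0$. \hfill$\square$

\medskip
\noindent\emph{Proof of Theorem 1.} Suppose that $X(t_1)\le-\eta(t_1)$. Put $\beta=\min\{5/4,X(0)/\eta(0)\}>1$, and let $t_0$ be the last time before $t_1$ at which $X=\beta\eta$. Then $X\le\frac54\eta$ on $[t_0,t_1]$. Put $b(t)=\frac74\sqrt{\eta(t)}$. Since $\frac74+\sqrt{5/4}<3$, the region $|\rho|\le b(t)$ lies strictly inside the layer during this interval. By Eq.~(\ref{close}), at each point of this region
\begin{equation}
\theta<0\quad\Longrightarrow\quad \rho^2<X+\eta\le\tfrac94\eta<b^2. \label{imp}
\end{equation}
The surface $S_0=S_{t_0,0}$ has $\theta/w\le(1-\beta)\eta<0$ and $\theta_n<0$, so it is trapped. Let $\mathcal J=J^+(S_0)$. This set is closed by global hyperbolicity, and its points with $t\le t_0$ are exactly those of $S_0$.

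First we show that $\rho<b(t)$ on $\mathcal J$ for $t\le t_1$. Otherwise some causal curve from $S_0$ meets the compact tube $\{\rho=b(t),\ t_0\le t\le t_1\}$. Let $t_2>t_0$ be the earliest time at which $\mathcal J$ meets this tube. No point of $\mathcal J$ at time $t_2$ has $\rho>b$, since a causal curve to it would have crossed the tube earlier. The Lemma then gives $\theta<0$ at a point with $\rho=b$, which contradicts (\ref{imp}).

Next we show that $\mathcal J$ cannot withdraw into the interior. Let $\mathcal I$ be the set of times in $[t_0,t_1]$ at which $\mathcal J$ has a point with $\rho\ge-b(t)$. It contains $t_0$. It is closed, because it is the image under $t$ of the compact set $\mathcal J\cap\{|\rho|\le b,\ t\le t_1\}$. For $t\in\mathcal I$, let $R(t)$ be the maximum of $\rho$ on $\mathcal J$ at time $t$. We have $R(t_0)=0$. For $t>t_0$, the Lemma and (\ref{imp}) give
\begin{equation}
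R(t)^2<X(t)+\eta(t)<b(t)^2. \label{R}
\end{equation}
In both cases $R(t)>-b(t)$. A future causal curve from the point of maximum stays in $\mathcal J$, and for a short time it stays in $\rho>-b$. So if $t<t_1$ belongs to $\mathcal I$, all slightly later times do as well. Hence $\mathcal I=[t_0,t_1]$. Equation~(\ref{R}) at $t_1$ gives $X(t_1)+\eta(t_1)>0$, a contradiction. \hfill$\square$
\medskip

If the initial geometry is exactly Kerr--Newman near the horizon, we can take $\eta(0)$ as small as we like. The theorem then covers every $\epsilon>0$. The error may later become much larger than $\epsilon^2M^2$, and the conclusion about the final state still has no remainder.

We now show that the order $\sqrt\eta$ of the depth cannot be reduced. Theorem 1 is false if the number $3$ in Eq.~(\ref{layer}) is replaced by $1/2$. Consider
\begin{equation}
ds^2=-f(v,r)\,dv^2+2\,dv\,dr+r^2d\Omega^2. \label{vaidya}
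\end{equation}
For a null vector $k$ with angular part $k_\Omega$, this metric has
\begin{equation}
R_{ab}k^ak^b=-\frac{\partial_vf}{r}(k^v)^2+\left(\frac{1-f}{r^2}+\frac{\partial_r^2f}{2}\right)|k_\Omega|^2. \label{ricci}
\end{equation}
For small $\lambda>0$, put $r=1+\lambda y$ and
\begin{equation}
r^2f=\lambda^2\left[y^2-1-\sigma(v)m(y)\right].
\end{equation}
Here $\sigma$ is nondecreasing, equal to $0$ for $v\le1$ and to $1$ for $v\ge2$. The function $m$ vanishes for $y\le1$, equals $12y-38$ for $y\ge16/3$, and has $0\le m''\le3$. To obtain it, take for $m''$ a symmetric bump of integral $12$ on $[1,16/3]$.

Let $\mathcal M$ be the region $-1<v<5$ between the outgoing null cones that start at $y=\pm100$. It is a double null rectangle times a sphere, so it is globally hyperbolic. The coordinate $y$ is bounded on it, because $dy/dv=O(\lambda)$ along the cones. We have $\partial_vf\le0$, $f=O(\lambda^2)$ and $\partial_r^2f\ge-1+O(\lambda)$. Hence Eq.~(\ref{ricci}) is nonnegative.

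Take $t=v-\lambda y$, $t_f=4$ and $\rho=r-M(t)$, with
\begin{equation}
M=1+6\lambda\sigma(t),\qquad X=\lambda^2\left[1-38\sigma(t)+36\sigma(t)^2\right].
\end{equation}
Thus $X$ goes from $\lambda^2$ to $-\lambda^2$. The spheres have $\theta_n<0$, and we can choose $w$ so that $\theta/w=r^2f$. The left side of Eq.~(\ref{close}) is then at most
\begin{equation}
\tfrac32\lambda^2\sigma(t)\left(\tfrac{16}3-y\right)_+^2+O(\lambda^3), \label{dev}
\end{equation}
where the last term is absent outside $1/2<t<5/2$.

For $t\le1/2$ this vanishes. We start with $\eta<\lambda^2$ and raise it to $400\lambda^2$ during that interval, and we keep this value until $t=5/2$. The layer of half-width $\sqrt\eta/2$ then has $y\ge-10$, so (\ref{dev}) is at most $353\lambda^2+O(\lambda^3)<\eta$. For $t\ge5/2$, (\ref{dev}) is at most $\frac32\rho^2\le\frac38\eta$ for any $\eta$. We can therefore lower $\eta$ to any positive value while $X=-\lambda^2$, and Eq.~(\ref{main1}) fails. In this example the matter has stopped just inside the throat.

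\section{Weak Cosmic Censorship Conjecture in General Black Hole}\label{section4}

We now consider general black holes, and we ask what can be proved with no control of the interior. In dimension $D\ge4$, we take
\begin{equation}
G_{ab}+\Lambda g_{ab}=8\pi\left(T^{\rm f}_{ab}+T^{\rm b}_{ab}\right). \label{einstein}
\end{equation}
Here $T^{\rm b}$ belongs to the absorbed body, and $T^{\rm f}$ belongs to the fields that support the black hole. We assume that $T^{\rm f}$ is a smooth pointwise function of the metric and of some tensor fields $\Psi$, and that it obeys the null energy condition for all their values. For example, $\Psi$ may consist of Maxwell field strengths, scalars and scalar gradients, with positive kinetic terms and any potential.

Let $(g_p,\Psi_p)$ be a family of solutions with $T^{\rm b}=0$, depending smoothly on finitely many parameters $p$. We write them in coordinates $(t,\rho,x)$ near $\rho=0$. The point $x$ lies in a closed connected manifold $S$ of dimension $D-2$, the surfaces $S_{t,\rho}$ are spacelike, and the fields do not depend on $t$. Let $X(p)$ be a smooth function, with $dX\ne0$ where $X=0$, such that the black holes are the members with $X\ge0$. For $X=0$, we require $\rho=0$ to be a Killing horizon with zero surface gravity. Its generator $\xi$ is $\partial_t$ plus a rotation tangent to $S$. For $X<0$ we again call $\rho=0$ the throat.

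As in \cite{Jiang}, the hypothesis is that the extremal black holes cannot be destroyed. Consider linear perturbations of an extremal member that vanish near the horizon at early times and equal a change $\delta p$ of the parameters at late times. We say that the extremal black holes are \emph{protected} if
\begin{equation}
\delta X=c\int\delta T^{\rm b}_{ab}\xi^a\xi^b\,dA\,dt,\qquad c=c(p)>0. \label{protected}
\end{equation}
For $X=M-M_{\rm ext}$ and $c=1$, this is the usual first order balance between $\delta M-\Omega_H\delta J-\Phi_H\delta Q$ and the flux through the horizon \cite{NQV,SW}.

Our tool is an exact evolution law for
\begin{equation}
Y(t)=\int_{S_t}\theta\,dA ,
\end{equation}
where $S_t$ is any family of closed spacelike surfaces of codimension two, with normals fixed by Eq.~(\ref{norm}). The integrated expansion also appears in the dynamical entropy of \cite{HWZ}. Let $\chi$ be the second fundamental form along $\ell$. Let $\mathcal D$ and $R_S$ be the connection and scalar curvature of $S_t$, and put
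\begin{eqnarray}
\omega_A&=&-g(n,\nabla_A\ell),\\
\mathcal E&=&|\omega|^2+\mathcal D\cdot\omega-\tfrac12R_S+G_{ab}\ell^an^b .
\end{eqnarray}
For a normal deformation $h=\alpha\ell+\psi n$, let $\kappa_h=-g(n,\nabla_h\ell)$. The standard variation formulas are
\begin{eqnarray}
\delta_h\theta&=&\kappa_h\theta-\alpha\left(|\chi|^2+R_{ab}\ell^a\ell^b\right)\nonumber\\
&&+\mathcal D\cdot(\mathcal D\psi-2\psi\omega)+\psi(\mathcal E-\theta\theta_n),\label{var1}\\
\delta_\ell\theta_n&=&-\kappa_\ell\theta_n+\mathcal E-\theta\theta_n,\label{var2}\\
\delta_h\,dA&=&(\alpha\theta+\psi\theta_n)\,dA .\label{var3}
\end{eqnarray}
They are Eqs.~(2.23), (2.24) and (2.18) of \cite{BF}; see \cite{Cao} for general $D$. Take $h=(\partial_t)^\perp$, so that $\alpha=1$. The tangential part of $\partial_t$ and the divergence in Eq.~(\ref{var1}) integrate to zero. With Eq.~(\ref{einstein}) we obtain
\begin{eqnarray}
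\frac{dY}{dt}&=&\int_{S_t}\left(\mathcal F-8\pi T^{\rm b}_{ab}\ell^a\ell^b\right)dA,\label{balance}\\
\mathcal F&=&\kappa_h\theta+\theta^2-|\chi|^2+\psi\mathcal E-8\pi T^{\rm f}_{ab}\ell^a\ell^b. \label{F}
\end{eqnarray}
The tube swept out by $S_t$ may be spacelike, null or timelike.

Let $j$ denote the values at a point of $\Psi$, of $g$, and of the first two derivatives of $g$. The density $\mathcal F\,dA$ is a smooth function of $j$. The key fact is that \emph{this function and its first derivatives with respect to $j$ vanish on an extremal horizon}.

To see this, note that on such a horizon $\ell=\xi$, so $\psi$, $\chi$, $\theta$ and $\kappa_h$ vanish. Since $\xi$ is a Killing field, $\delta_\ell\theta_n=0$, and Eq.~(\ref{var2}) gives $\mathcal E=0$. Each of the first four terms of Eq.~(\ref{F}) is therefore a product of two vanishing factors. Equation~(\ref{var1}) then gives $T^{\rm f}_{ab}\ell^a\ell^b=0$. This last quantity is a nonnegative smooth function of $j$, so its derivatives vanish at any zero.

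We first apply this fact to the stationary solutions. Let $Y_p$ be the value of $Y$ on the surface $\rho=0$ of $g_p$. It vanishes when $X=0$. Linearizing Eq.~(\ref{balance}) about an extremal member and integrating in time gives
\begin{equation}
\delta Y_p=-8\pi\int\delta T^{\rm b}_{ab}\xi^a\xi^b\,dA\,dt .
\end{equation}
Every $\delta p$ arises in this way: switch it on with a function of $t$, and define $\delta T^{\rm b}$ by the linearized Einstein equation. So Eq.~(\ref{protected}) is equivalent to
\begin{equation}
dY_p=-\frac{8\pi}{c}\,dX\qquad\text{on }X=0. \label{dY}
\end{equation}
For the Kerr--Newman family we can check this directly. Equation~(\ref{YKN}) gives $Y_p=-4\pi MX/(M^2+a^2)+O(X^2)$, which equals $-8\pi(M-M_{\rm ext})+O(X^2)$.

Fix a compact set $\mathcal K$ of parameters. By Eq.~(\ref{dY}), if its part with $X<0$ is close enough to extremality, there is $c_1>0$ such that
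\begin{equation}
Y_p\ge c_1|X(p)|\qquad\text{for }p\in\mathcal K,\ X(p)\le0. \label{coercive}
\end{equation}
We take $\mathcal K$ of this kind. Now consider an exact solution of Eq.~(\ref{einstein}) with $T^{\rm b}_{ab}\ell^a\ell^b\ge0$ on the tube $\rho=0$. Let $p(t)$ be a continuous path in $\mathcal K$, and write $X(t)=X(p(t))$. At the times when $X(t)\le0$, suppose that on $S_t=S_{t,0}$
\begin{equation}
|j-j_{p(t)}|\le\zeta(t), \label{close2}
\end{equation}
where $j_p$ is the value of $j$ in the stationary solution and $\zeta$ is continuous. The derivatives in $j$ can be taken from the outside. Nothing is assumed behind the tube, and no closeness is needed while $X>0$.

\medskip
\noindent\textbf{Theorem 2.} \emph{Suppose that the extremal black holes are protected. There are constants $C,\zeta_0>0$, depending only on the family and on $\mathcal K$, with the following property. Let $X(0)\ge0$ and $\zeta\le\zeta_0$. If $X(t)<0$, and $t_0$ is the last earlier time with $X=0$, then}
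\begin{equation}
|X(t)|\le Ce^{CI}\left[\zeta(t_0)+\zeta(t)+\int_{t_0}^t\zeta^2\,dt'\right], \label{main2}
\end{equation}
\emph{where $I=\int_{t_0}^t\zeta\,dt'$. In particular, $X(t)\ge-C(2+I)e^{CI}\max\zeta$.}
\medskip

\noindent\emph{Proof.} The constants $C_i$ below depend only on the family and on $\mathcal K$. Consider a time in $[t_0,t]$, and let $p$ be the parameter at that time. Since $dX\ne0$ on $X=0$ and $\mathcal K$ is compact, there is an extremal $\bar p$ with $|j_p-j_{\bar p}|\le C_1|X|$. For small $\zeta_0$, the segment from $j_p$ to $j$ lies in a fixed compact set on which $\mathcal F\,dA$ is smooth. The derivative of $\mathcal F\,dA$ vanishes at $j_{\bar p}$, so on this segment it is bounded by $C_2(|X|+\zeta)$.

For the stationary solution, $Y$ is constant and $T^{\rm b}=0$. So Eq.~(\ref{balance}) shows that its integral $\int\mathcal F\,dA$ is exactly zero. Subtracting this integral from Eq.~(\ref{balance}) for the actual solution, and using the energy condition, we find
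\begin{equation}
\frac{dY}{dt}\le C_3\,\zeta\,(|X|+\zeta).
\end{equation}
Equations~(\ref{coercive}) and (\ref{close2}) give
\begin{equation}
c_1|X|\le Y_p\le Y+C_4\zeta . \label{XY}
\end{equation}
The Lipschitz function $Y_+$ therefore obeys $dY_+/dt\le C_5\zeta(Y_++\zeta)$ almost everywhere on $[t_0,t]$. Since $Y_{p(t_0)}=0$, we have $Y_+(t_0)\le C_4\zeta(t_0)$. Gronwall's inequality gives
\begin{equation}
Y_+(t)\le e^{C_5I}\left[C_4\zeta(t_0)+C_5\int_{t_0}^t\zeta^2\,dt'\right].
\end{equation}
Inserting this in Eq.~(\ref{XY}) proves Eq.~(\ref{main2}). \hfill$\square$
\medskip

By slow absorption at rate $\lambda$ we mean a process with $\zeta=O(\lambda)$ and duration $O(1/\lambda)$. The mass and charges may then change by amounts of order one, while $I$ stays bounded. Theorem 2 gives $X\ge-O(\lambda)$, uniformly in the initial distance from extremality. For small $\lambda$ the parameters cannot reach a fixed negative value of $X$, so the restriction on $\mathcal K$ costs nothing. The continuous process of \cite{Jiang} is the limit $\lambda\to0$, and in this limit $X\ge0$.

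The three assumptions of \cite{Jiang} have not been used. The path $p(t)$ may move toward or away from extremality, no effective potential appears, and all charges and angular momenta may change together.

The order of the error is optimal. Take the charged Vaidya solution \cite{SI,Ori}, which is Eq.~(\ref{vaidya}) with $f=1-2M(v)/r+Q(v)^2/r^2$ and
\begin{equation}
8\pi T^{\rm b}=\frac{2(r\dot M-Q\dot Q)}{r^3}\,dv\otimes dv .
\end{equation}
Let $\mu(v)=\lambda\varphi(\lambda v)$, where $\varphi\ge0$ is a nonzero smooth function supported in $(0,1)$. Start from $M=Q=1$ and set
\begin{equation}
\dot M=\mu,\qquad Q\dot Q=(M+\mu/2)\,\mu .
\end{equation}
With $t=v$ and $\rho=r-M-\mu$, the energy condition holds throughout $\rho\ge0$. Equation~(\ref{close2}) holds for the Reissner--Nordstr\"om family with $\zeta=O(\lambda)$, and $\zeta$ vanishes before and after the flux. We have $\dot X=-\mu^2$, so the final value is $X=-\lambda\int\varphi^2$. Hence the integral in Eq.~(\ref{main2}) cannot be dropped, and conditions on the exterior alone cannot give $X\ge-o(\lambda)$.

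Finally we extend the exact result to general families. The proof of Theorem 1 works in any dimension, so we only need to bring the expansion to the form (\ref{thetaKN}). Suppose that the extremal black holes are protected, that the slices of constant $t$ are spacelike, and that $\theta_n<0$ on the extremal horizons.

Consider graphs $\rho=u(x)$ in a slice. At an extremal horizon, Eq.~(\ref{var1}) shows that the linearization of $\theta$ in $u$ is $\mathcal D\cdot(\mathcal D\psi-2\psi\omega)$, where $\psi$ is $u$ times a fixed negative function. By the maximum principle, the kernel of the adjoint operator consists of the constants. So the range consists of the functions of zero mean, and the kernel is spanned by a function of one sign, as in the analysis of \cite{LL}.

The implicit function theorem in H\"older spaces now applies to the unknowns $u$ and $\Theta$. For small $s$ and nearly extremal $p$, it gives a unique small graph with mean height $s$ and constant expansion $\theta=\Theta(s,p)$. These graphs are smooth by elliptic regularity, and they form a foliation because $\partial_su>0$. Integrating the linearized equation over $S$, we find at $s=0$ and $X=0$ that
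\begin{equation}
\Theta=0,\qquad\partial_s\Theta=0,\qquad d_p\Theta=\frac{dY_p}{{\rm Area}(S)} .
\end{equation}

Suppose that $\partial_s^2\Theta>0$ there. This says that the extremal horizon is a double zero of the expansion, with untrapped surfaces on both sides, as proposed for extremal black holes in \cite{LL}. The Morse lemma with parameters gives a new coordinate $\tilde\rho(s,p)$ with
\begin{equation}
\theta=\tilde\rho^{\,2}-\tilde X(p),\qquad \tilde X=-\min_s\Theta .
\end{equation}
By Eq.~(\ref{dY}), $\tilde X$ is $X$ times a positive smooth function near extremality. Theorem 1 therefore holds for every such family, with $\tilde\rho$ and $\tilde X$ in place of $\rho$ and $X$. An absorption process that starts from one of its black holes cannot settle to a member with $X<0$.

\section{Conclusion}\label{section5}

We have studied the absorption process with the full Einstein equation and the null energy condition. If the geometry follows the stationary family with error $\eta$ down to depth $3\sqrt\eta$, then $X>-\eta$ at all times and the final state is not superextremal. This holds for the Kerr--Newman family and for the general families described at the end of Sec.~\ref{section4}. If the geometry is controlled only from the outside, first order protection of the extremal black holes limits the overshoot to the order of the absorption rate. Exact examples show that neither the order of the depth nor the order of the overshoot can be improved.

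These results do not prove WCCC. They exclude overspinning and overcharging for processes that remain near a stationary family, and they say nothing about singularities that form in other ways. They also do not forbid reaching extremality, which is known to be possible \cite{KU}. Deriving the closeness conditions from initial data, uniformly up to extremality, is a stability problem that we have not addressed.

\end{document}
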